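\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{Short, thin and lanky spanners for every metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin and Solomon proved that metrics of constant doubling dimension admit $(1+\eps)$-spanners with constant degree, logarithmic hop-diameter and logarithmic lightness. Their constants are exponential in the dimension, so the theorem is vacuous for general metrics.

In this paper we remove the assumption on the dimension. For every $n$-point metric, of any doubling dimension $d$, every $t\ge2$ and every $2\le\rho\le n$, we construct a $t$-spanner with degree $O(D+\rho)$, hop-diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $O(D+\rho\log_\rho n)$, where $D=2^{O(d/t)}$. In the complementary range we obtain degree $O(D)$, hop-diameter $O(\rho\log_\rho n)$ and lightness $O(D+\log_\rho n)$. All constants are absolute, and the tradeoff is tight up to constant factors and the constant in the exponent of $D$. For stretch $1+\eps$ the same construction turns the factor $\eps^{-O(d)}$ of Elkin and Solomon into an additive term.

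As a consequence, \emph{every} $n$-point metric has a spanner of maximum degree $3$ whose stretch, hop-diameter and lightness are all $O(\log n)$.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1~~Doubling Metrics.}
Let $M=(P,\delta)$ be an $n$-point metric, and let $H$ be a graph on $P$ whose edges are weighted by $\delta$. It is a \emph{$t$-spanner} of \emph{(hop-)diameter} $h$ if all $p,q\in P$ are joined by a path of weight at most $t\cdot\delta(p,q)$ with at most $h$ edges. Its \emph{lightness} is its weight $\omega(H)$ divided by the weight $W$ of a minimum spanning tree (MST). Let $\lambda$ be the least integer such that every ball of $M$ can be covered by $\lambda$ balls of half the radius. The \emph{doubling dimension} of $M$ is $d=\log\lambda$; always $1\le d\le\log n$.

Settling a conjecture of Arya et al.\ \cite{ADMSS}, Elkin and Solomon \cite[Theorems 1.1 and A.1]{ES} constructed, for every $\rho\ge2$, a $(1+\eps)$-spanner with $\eps^{-O(d)}n$ edges, degree $\eps^{-O(d)}\rho$, diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $\eps^{-O(d)}\rho\log_\rho n$. Here $\alpha$ is the inverse Ackermann function. Later work simplified the construction and added fault tolerance \cite{CLNS,Sol}. Using the light tree covers of \cite{CCLST}, Bhore and Milenkovi\'c \cite{BM} obtained diameter $k$ with lightness $\eps^{-O(d)}kn^{2/k}$. All these results pay a factor of at least $2^{\Omega(d)}$, and allowing a larger stretch does not reduce it.

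We determine the tradeoff for all dimensions and all stretches.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $M$ be an $n$-point metric of doubling dimension $d$, let $t>1$, and let $2\le\rho\le n$ be an integer. Put $\eps=\min\{t-1,1\}$ and $D=(2/\eps)^{cd/t}$. Then $M$ has $t$-spanners with $O(Dn)$ edges and
\begin{enumerate}
\item[\rm(I)] degree $O(D+\rho)$, diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $O(D+\eps^{-2}\rho\log_\rho n)$;
\item[\rm(II)] degree $O(D)$, diameter $O(\eps^{-1}\rho\log_\rho n)$ and lightness $O(D+\eps^{-4}\log_\rho n)$.
\end{enumerate}
All hidden constants are absolute. Given $d$, the spanners can be built in polynomial time.
\end{theorem}

For $t\ge2$ we have $\eps=1$ and $D=2^{cd/t}$. In this range the bounds on degree, diameter and lightness are optimal up to constant factors and the value of $c$ (Appendix~\ref{lower}). The term $\alpha(\rho)$ is the price of sparsity, and it disappears if one allows a factor $\log^*n$ more edges. For $t=1+\eps$, part (I) implies the bounds of \cite{ES}, and the dimension no longer multiplies $\rho$ or $\log_\rho n$. See Table~\ref{tab}.

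We do not optimize $c$ or the dependence on $\eps$, and we do not claim the $O(n\log n)$ running time that \cite{ES} achieves in constant dimension.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
Reference&Stretch&Degree&Diameter&Lightness\\\hline
\cite{ES}&$1+\eps$&$\eps^{-O(d)}\cdot\rho$&$\log_\rho n+\alpha(\rho)$&$\eps^{-O(d)}\cdot\rho\log_\rho n$\\
\cite{BM}&$1+\eps$&unspecified&$k$&$\eps^{-O(d)}\cdot kn^{2/k}$\\
\cite{FN}&$t$&unspecified&unspecified&$2^{O(d/t)}\cdot\mathrm{polylog}\,n$\\
\cite{CW}&$\log n$&unspecified&unspecified&$1$\\\hline\hline
{\bf New}&$1+\eps$&$\eps^{-O(d)}+\rho$&$\log_\rho n+\alpha(\rho)$&$\eps^{-O(d)}+\eps^{-2}\rho\log_\rho n$\\
{\bf New}&$t\ge2$&$2^{O(d/t)}+\rho$&$\log_\rho n+\alpha(\rho)$&$2^{O(d/t)}+\rho\log_\rho n$\\
{\bf New}&$t\ge2$&$2^{O(d/t)}$&$\rho\log_\rho n$&$2^{O(d/t)}+\log_\rho n$\\
{\bf New}&$d$&at most $3$&$\rho\log_\rho n$&$\log_\rho n$\\\hline
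\end{tabular}
\caption{\label{tab}\footnotesize Spanners for $n$-point metrics of doubling dimension $d$. Absolute constant factors are omitted.}
\end{table}

\noindent{\bf 1.2~~General Metrics.}
At stretch $O(d)$ the dimension vanishes from the other parameters. We can then bring the degree down to $3$, the least value compatible with sublinear diameter.

\begin{theorem}\label{three}
For every $2\le\rho\le n$, every $n$-point metric of doubling dimension $d$ has a spanner with maximum degree at most $3$, stretch $O(d)$, diameter $O(\rho\log_\rho n)$ and lightness $O(\log_\rho n)$.
\end{theorem}

Since $d\le\log n$, the choice $\rho=2$ gives stretch, diameter and lightness $O(\log n)$ in every metric. The choice $\rho=n$ gives constant lightness.

Elkin and Solomon also gave a transformation for general metrics \cite[Theorem 1.4]{ES}. It assumes that all subsets have $t$-spanners of small degree \emph{and} small diameter, and it returns a light $(t+\eps)$-spanner, with a factor $t^3$ in the lightness. If a constant factor in the stretch may be lost, the assumption on the degree suffices and the factor $t^3$ is unnecessary.

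\begin{corollary}\label{transf}
Suppose that every subset of $M$ has a $t$-spanner of degree at most $\Delta$. Then $M$ has an $O(t)$-spanner with $O(\Delta n)$ edges, degree $O(\Delta+\rho)$, diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $O(\Delta+\rho\log_\rho n)$.
\end{corollary}

\noindent{\bf 1.3~~Our and Previous Techniques.}
We follow the net-tree scheme \cite{GGN,CGMZ}: a path climbs a hierarchy of nets, crosses at one level, and descends. The tree is shortcut as in \cite{SE,KP}, and its nodes are represented by nearby points as in \cite{ES,Sol}. Part (II) also uses the shortcut Hamiltonian path of \cite{ES}. Two obstacles remain when $d$ is large.

First, a net point may have $2^{\Theta(d)}$ neighbors on its level. Classical spanners of this neighbor graph control only the average degree. We show that in a graph of large girth every vertex can be replaced by a thin tree on its neighbors, so that the resulting delays telescope along every path. The trees are ordered by counts of non-backtracking walks, which are familiar from the Moore bound \cite{AHL}. This alone would lose a factor $\log t$ in the stretch, because a ball of radius $t$ can hold $t^d$ net points. We avoid the loss in the dense regions with a Whitney-type decomposition, whose cells are assigned to hosts by the rounding of Lenstra, Shmoys and Tardos \cite{LST}.

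Second, paying $D$ on every level would give lightness $D\log n$. We show that, in any metric, the net points whose surroundings do not resemble a path have total scale $O(W)$. Only these points pay $D$. The potential argument behind this is in the spirit of \cite{CW,BLW,LS} and of Jones's traveling salesman theorem \cite{Jones}. We give a short direct proof.

\medskip\noindent{\bf 1.4~~Related Work.}
Sparse and light spanners of large stretch are known for general graphs \cite{ADDJS,CW,LS} and for high-dimensional metrics \cite{HIS,FN}. These results do not bound the degree. Krauthgamer and Petruschka \cite{KP} showed that if all subsets have $t$-spanners of average degree $s$, then there is an $O(t)$-spanner with diameter $O(t)$ and $O(n(s+\log n))$ edges; they bound neither degree nor weight. Das and Heffernan \cite{DH} built spanners of degree $3$ in Euclidean spaces of fixed dimension.

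\medskip\noindent{\bf 1.5~~Structure of the Paper.}
Section~\ref{alg} develops the components of our construction and assembles them into Algorithm $ThinSp$. Section~\ref{ana} analyzes the algorithm and derives Theorem~\ref{main}. Appendix~\ref{deg3} proves Theorem~\ref{three}. Appendix~\ref{lower} contains the lower bounds and the proof of Corollary~\ref{transf}.

\medskip\noindent{\bf 1.6~~Preliminaries.}
Logarithms are binary, and balls $B(x,R)$ are closed. A set is \emph{$r$-separated} if its points are at distance at least $r$ from each other. We use the standard \emph{packing bound}: an $r$-separated set in a ball of radius $R\ge r$ has at most $(4R/r)^d$ points.

Fix a Hamiltonian path $\cL$ of $M$ of weight at most $2W$, and let $\delta_\cL$ be the distance along it. This path shows that every subset of $P$ has an MST of weight at most $2W$. It also shows that, for $r\le W$, a set that is $r$-separated in $\delta$ or in $\delta_\cL$ has at most $3W/r$ points.

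The \emph{$\Delta$-heap} on a sequence $z_0,\ldots,z_m$ makes $z_j$ a child of $z_{\lfloor j/\Delta\rfloor}$ for each $j\ge1$. Every position has at most $\Delta$ children, and position $j\ge1$ has depth at most $1+\log_\Delta j$. Loops and parallel edges are always discarded.

\begin{theorem}[\cite{SE}]\label{se}
Let $T$ be a weighted $m$-vertex tree of degree at most $3$, and let $\rho\ge2$. The metric of $T$ has $1$-spanners with $O(m)$ edges and
{\rm(a)} degree $O(\rho)$ and diameter $O(\lceil\log_\rho m\rceil+\alpha(\rho))$;
{\rm(b)} degree $O(1)$, diameter $O(\rho\lceil\log_\rho m\rceil)$ and lightness $O(\lceil\log_\rho m\rceil)$.
In {\rm(a)}, the term $\alpha(\rho)$ can be dropped if $O(m\log^*m)$ edges are allowed.
\end{theorem}

\begin{corollary}\label{short}
For every rooted $m$-node forest and every $\sigma\ge2$ there is a set of $O(m)$ descendant--ancestor edges with two properties. A node with $k$ children meets $O(\sigma(k+1))$ of them. Every node reaches each of its ancestors by an ascending path of $O(\lceil\log_\sigma m\rceil+\alpha(\sigma))$ of them.
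\end{corollary}
\begin{proof}
Replace each node with $k>2$ children by a path of $k$ copies, each carrying one of the children. Apply Theorem~\ref{se}(a), with unit weights, to every tree. A $1$-spanner path to an ancestor is ascending, so we may keep only the descendant--ancestor edges. Now identify the copies of each node.
\end{proof}

\section{Algorithm $ThinSp$}\label{alg}

The algorithm has three integer parameters: an \emph{accuracy} $A\ge128$, which is a power of two with $A=O(n)$, a \emph{fan-out} $\Delta\ge2$, and a \emph{shortcut parameter} $\sigma\ge2$. Put
\[
\tau=\lceil\log_\Delta\lambda\rceil,\qquad h=1+\log_\sigma n+\alpha(\sigma).
\]
The stretch will be $1+O(\tau/A)$. There are two modes. In the \emph{coarse mode} $A=128$. In the \emph{fine mode} $\Delta=\lambda$, and so $\tau=1$.

Sections~\ref{nets}--\ref{single} describe the components, and Section~\ref{assemble} puts them together.

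\subsection{Nets and Surrogates}\label{nets}

Scale $M$ so that all distances exceed $A$. The \emph{levels} are the integers $0\le i\le\log W$. Let $N_0=P$, and let $N_i$ be a maximal $2^i$-separated subset of $N_{i-1}$. A \emph{node} is a pair $(x,i)$ with $x\in N_i$. Below the top level, its \emph{parent} is $(x,i+1)$ if $x\in N_{i+1}$, and otherwise some node $(x',i+1)$ with $\delta(x,x')<2^{i+1}$. By packing, a node has at most $\lambda^3$ children. We write $(p_i,i)$ for the level-$i$ ancestor of $(p,0)$. Thus $\delta(p,p_i)<2\cdot2^i$.

Two distinct nodes of level $i$ are \emph{neighbors} if their points are within distance $A2^i$. A node is \emph{active} if it has a neighbor. Siblings are neighbors, and no node of level $0$ is active. The \emph{mass} of a set $U$ of nodes is $\mu(U)=\sum_{(x,i)\in U}2^i$.

\begin{lemma}\label{surr}
Every active node $(x,i)$ can be given a \emph{surrogate} $\sur(x,i)\in B(x,2^i)$ so that each point serves $O(\log A)$ nodes. In particular, there are $O(n\log A)$ active nodes.
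\end{lemma}
\begin{proof}
Put $a=\log A+2$. Let $i_1<i_2<\cdots$ be the levels at which $x$ is active, and let $(y_k,i_k)$ be a neighbor of $(x,i_k)$. Set $\sur(x,i_k)=x$ for $k\le a$, and $\sur(x,i_k)=y_{k-a}$ for $k>a$. In the second case the distance to $x$ is at most $A2^{i_k-a}\le2^{i_k}$.

Suppose that $y$ serves a node of $x\ne y$, having been chosen as a neighbor at level $j$. Then $x\in N_{j+a}$ and $\delta(x,y)\le2^{j+a}/4$. Hence $y$ and $j$ determine $x$ and the node served. Moreover $y\in N_j\setminus N_{j+a}$, which leaves at most $a$ values of $j$. So $y$ serves at most $2a$ nodes in total.
\end{proof}
We also set $\sur(p,0)=p$.

\subsection{Regular and Irregular Points}

Nothing in this subsection or the next depends on the dimension.

\begin{lemma}\label{flat}
Let $Q\subseteq P$, and for each level $i$ let $X_i\subseteq Q$ be $2^i$-separated. There are a graph $G$ on $Q$ and sets $Z_i\subseteq X_i$ with
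\[
\omega(G)+\sum_i2^i|Z_i|=O(A\log A)\cdot W
\]
such that the following holds for every $x\in X_i\setminus Z_i$.
\begin{enumerate}
\item[\rm(1)] The ball $B(x,2A2^i)$ contains $O(A)$ points of $X_i$.
\item[\rm(2)] For every $y\in Q$ in this ball there are $x'\in Q\cap B(x,2^i)$ and $y'\in Q\cap B(y,2^i)$ with $\delta_G(x',y')\le\delta(x,y)+2^i$.
\end{enumerate}
\end{lemma}
We call the points of $Z_i$ \emph{irregular}, and the other points of $X_i$ \emph{regular}.

\begin{proof}
Split the levels into residue classes modulo $\log A+7$, and treat each class separately. Within a class we process the levels in increasing order and maintain a tree $T$ on a subset of $Q$. Initially $T$ is an MST $T_0$ of $Q$. At level $i$ put $r=r_i=2^i/8$ and $\ell=64Ar$, so that $2A2^i=\ell/4$. The following invariant holds when the level begins:
\begin{quote}
Every point of $Q$ is within distance $r$ of a vertex of $T$, and every edge of $T$ heavier than $r/2$ belongs to $T_0$.
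\end{quote}
Let $e_i$ be the number of edges of $T_0$ heavier than $r/2$. Let $g_i$ be the amount by which $\omega(T)$ drops in the next two steps.

\emph{Trimming.} Root $T$ anywhere. Simultaneously delete every non-root vertex $v$ such that $v$ and all its descendants are within $T$-distance $r$ of the parent of $v$. What remains is a tree, and every $p\in Q$ has an \emph{anchor} $p'$ in it with $\delta(p,p')\le2r$. The anchors of distinct points of $X_i$ are at least $4r$ apart.

A non-root leaf of the trimmed tree either has a parent edge heavier than $r/2$, or has lost more than $r/2$ of weight beneath it. So there are $O(1+e_i+g_i/r)$ leaves. \emph{Mark}, for this level, all vertices of degree other than $2$ and all endpoints of edges heavier than $r/2$. The degrees of the marked vertices sum to $O(1+e_i+g_i/r)$.

\emph{Straightening.} A vertex of $T$ is \emph{free} if its $T$-distance from every marked vertex exceeds $\ell+r$. Suppose that there are a free vertex $x$ and a vertex $y$ of $T$ with
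\[
\delta(x,y)\le\ell\quad\text{and}\quad\delta_T(x,y)\ge\delta(x,y)+r.
\]
Walk in $T$ from $x$ towards $y$, up to the first vertex $z$ with $\delta_T(x,z)\ge\delta(x,y)+r$. The vertices before $z$ are unmarked, so they have degree $2$ and their edges weigh at most $r/2$. In particular, the path from $x$ to $z$ weighs at most $\ell+2r$. Remove its edges and inner vertices, insert the edge $xy$, and mark $x,y,z$. Repeat as long as possible.

Each such operation leaves a tree, lowers $\omega(T)$ by at least $r$, and removes no marked vertex. It adds $O(1)$ to the sum of the marked degrees, and it does not touch the edges of the remaining unmarked vertices. Every removed vertex is within $\ell/2+r$ of a marked one. Hence, at the end, all points of $Q$ are within $\ell$ of $T$, and all inserted edges weigh at most $\ell$. The next value of $r$ in the class is $2\ell$, so the invariant is maintained.

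\emph{The output.} Let $G$ consist of $T_0$ and all edges ever inserted. Let $Z_i$ consist of the points of $X_i$ whose anchors were removed or are not free at the end of level $i$. These anchors are covered by $O(1+e_i+g_i/r)$ paths of weight at most $\ell+2r$: the removed paths, and the paths that leave a marked vertex through unmarked ones. Each path holds $O(A)$ anchors, so
\[
2^i|Z_i|=O(A)\cdot(r_i+r_ie_i+g_i).
\]
The edges inserted at level $i$ weigh at most $\ell g_i/r=O(A)g_i$. Within one class we have $\sum g_i\le2W$, while $\sum r_i=O(W)$ and $\sum r_ie_i=O(W)$ by geometric summation. Summing over the classes gives the stated bound.

Finally, let $x\in X_i\setminus Z_i$. Its anchor $x'$ is free and straightening has stopped. Therefore every vertex $v$ of $T$ with $\delta(x',v)\le\ell$ satisfies $\delta_T(x',v)<\delta(x',v)+r$, and is thus unmarked. Let $y\in Q$ with $\delta(x,y)\le\ell/4$. Had $y'$ been removed, there would be a marked vertex within $(\ell/4+4r)+(\ell/2+r)\le\ell$ of $x'$. So $y'$ is in $T$, and $\delta_T(x',y')<\delta(x,y)+5r$. This proves (2). All these anchors $y'$ lie within $T$-distance $\ell+r$ of $x'$, and that part of $T$ is a path. This proves (1).
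\end{proof}

\subsection{Links and Skeletons}

For distinct points $p,q$, let $i=i(p,q)$ be the level with $A2^i/4<\delta(p,q)\le A2^i/2$. The \emph{link} of $p,q$ is the pair of nodes $(p_i,i),(q_i,i)$. It satisfies
\begin{equation}\label{link}
|\delta(p_i,q_i)-\delta(p,q)|\le4\cdot2^i,\qquad A2^i/8\le\delta(p_i,q_i)\le A2^i.
\end{equation}
In particular, its two nodes are neighbors. We also view the link as an edge between $p_i$ and $q_i$.

\begin{lemma}\label{skel}
For every level $J$ there is a set $S_J$ of links that forms a $(1+128/A)$-spanner of $N_J$ and whose nodes have total mass $O(A\log A)\cdot W$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{flat} with $Q=N_J$ and $X_i=N_i\cap N_J$. Note that $p\in Q$ implies $p_i\in X_i$. Among the links of pairs from $Q$, let $S_J$ contain the links of the edges of $G$, and all links both of whose points are irregular at the level of the link. The link of an edge $e$ has mass at most $8\omega(e)/A$, so the mass bound follows.

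We prove the stretch bound by induction on $\xi=\delta(p,q)$. All closer pairs have stretch at most $1+128/A\le2$. Consider any $u,v\in Q$ with $\delta(u,v)\le2\xi$ whose link is in $S_J$, and put $j=i(u,v)$. The induction hypothesis applies to $u,u_j$ and to $v,v_j$, which gives
\begin{equation}\label{edge}
\delta_{S_J}(u,v)\le\delta(u,v)+12\cdot2^j\le(1+48/A)\,\delta(u,v).
\end{equation}
So we are done if the link of $p,q$ is in $S_J$.

Otherwise one of $p_i,q_i$ is regular, where $i=i(p,q)$. By Lemma~\ref{flat}(2), $G$ contains a path of weight at most $\xi+5\cdot2^i\le(1+20/A)\xi$ whose ends are within $3\cdot2^i$ of $p$ and $q$. Apply (\ref{edge}) to its edges, and the induction hypothesis to reach its ends. The resulting stretch is at most $(1+20/A)(1+48/A)+48/A\le1+128/A$.
\end{proof}

\subsection{Thinning a Single Level}\label{single}

This subsection is used only in the coarse mode, so $A=128$ here.

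\begin{lemma}\label{split}
Let $k\ge1$, and let $F$ be an unweighted graph of girth greater than $2k$ in which every ball of radius $k$ has at most $\Delta^k$ vertices. There is a graph $F'$ on the same vertices, of degree $O(\Delta^2)$, whose edges join vertices at $F$-distance at most $2$, such that vertices at $F$-distance $m$ are joined in $F'$ by a path of $O(m+k)$ edges.
\end{lemma}
\begin{proof}
By the girth assumption, the non-backtracking walks of at most $k$ edges from a given vertex have distinct ends. So there are at most $\Delta^k$ of them. Cutting longer walks into blocks of $k$ edges, we see that at most $\Delta^{j+k}$ non-backtracking walks of $j$ edges start at any vertex. Also, no subgraph has minimum degree $\Delta+2$ or more. By repeatedly removing a vertex of minimum degree, we can therefore make one endpoint of each edge its \emph{owner}, so that every vertex owns at most $\Delta+1$ edges.

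For adjacent $u,v$, let $n_j(u,v)$ count the non-backtracking walks that start with the step from $u$ to $v$ and continue for $j$ more edges. Define $w(u,v)=\sum_{j\ge0}(2\Delta)^{-j}n_j(u,v)$. Then
\[
1\le w(u,v)\le2\Delta^k,\qquad
w(u,v)=1+\frac1{2\Delta}\sum_{z\sim v,\ z\ne u}w(v,z).
\]
Order the neighbors $z_1,z_2,\ldots$ of $v$ by non-increasing $w(v,z_j)$, and put $\rk_v(z_j)=j$. Let $u\ne z$ be neighbors of $v$. At least half of the first $\rk_v(z)$ neighbors differ from $u$, and each of them contributes at least $w(v,z)$ to the sum above. Hence
\begin{equation}\label{rank}
\rk_v(z)\le4\Delta\cdot w(u,v)/w(v,z).
\end{equation}

For each $v$, put into $F'$ the $\Delta$-heap on the sequence $v,\mathrm{owner}(vz_1),\mathrm{owner}(vz_2),\ldots$. Every entry is $v$ or a neighbor of $v$. Each vertex occupies $O(\Delta)$ positions in all heaps together, so the degree is $O(\Delta^2)$.

An edge $uv$ of $F$ can be replaced by a path in $F'$, through its owner, with at most $2+\log_\Delta\rk_u(v)+\log_\Delta\rk_v(u)$ edges. Along a shortest path $v_0,\ldots,v_m$ of $F$, the first rank is at most $\Delta^k$, and (\ref{rank}) telescopes for the others:
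\[
\prod_{a=0}^{m-1}\rk_{v_a}(v_{a+1})\le\Delta^k\cdot(4\Delta)^{m}\cdot2\Delta^k.
\]
The same holds for the reversed path. Taking logarithms to base $\Delta$ completes the proof.
\end{proof}

In the next two lemmas $X$ is a $1$-separated subset of a rescaled copy of $M$, and $\Gamma$ is the graph joining the pairs of $X$ at distance at most $A$. By packing, $\Gamma$ has degree at most $\lambda^9$.

\begin{lemma}\label{thin}
There is a graph on $X$ with degree $O(\Delta^2)$ and weight $O(\Delta^2|X|)$ in which the endpoints of each edge of $\Gamma$ are joined by a path of weight $O(\tau)$. Since $X$ is $1$-separated, this path has $O(\tau)$ edges.
\end{lemma}
\begin{proof}
Put $K=\lambda^{20}$ and $k=20\tau$, so that $K\le\Delta^k$. A vertex is \emph{rich} if at least $K$ vertices lie within $k$ hops of it in $\Gamma$. Otherwise it is \emph{poor}.

\emph{Step 1: poor vertices.} Scan the edges of $\Gamma$ between poor vertices. As in \cite{ADDJS}, keep an edge unless the edges kept so far join its endpoints within $2k$ hops. Lemma~\ref{split} applies to the resulting graph. It yields a graph of degree $O(\Delta^2)$, with edges of weight at most $2A$, that serves all edges of $\Gamma$ between poor vertices.

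\emph{Step 2: clusters.} Take a maximal set of rich vertices that are pairwise more than $2k$ hops apart. Grow a breadth-first forest of $\Gamma$ from this set to depth $2k+1$, and let $Y$ be its vertex set. Then $Y$ contains both endpoints of each edge not handled in Step 1, and every tree has at least $K$ vertices.

From each tree repeatedly cut off a minimal rooted subtree with at least $K$ vertices, and add the final remainder to an adjacent piece. This partitions $Y$ into subtrees, called \emph{clusters}, of hop-diameter $O(\tau)$ and size between $K$ and $(\lambda^9+2)K\le\lambda^{30}$. Apply Lemma~\ref{split} to the clusters, with $30\tau$ in the role of $k$, and add the resulting edges. Now any two points of one cluster are joined by a path of weight $O(\tau)$.

The remaining steps add $O(1)$ to the degree and $O(|Y|)$ to the weight.

\emph{Step 3: portals and centers.} For $y\in Y$, let $R(y)$ be the least radius such that $B(y,R(y))$ contains at least $K$ points of $Y$. The function $R$ is $1$-Lipschitz. The cluster of $y$ shows that $R(y)=O(\tau)$ and $R(y)\le AK$. Packing gives $R(y)\ge2^{18}\ge100A$.

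Traverse each cluster $C$ in preorder; this traversal weighs at most $2A|C|$. The first point is a \emph{portal}. A later point $y$ becomes a portal if it is farther than $R(y)/10$ from the latest portal. Thus every $y$ has a portal $\pi(y)$ in its own cluster within distance $R(y)/10$. Charging each portal to the part of the traversal before it, and the first portal to $|C|\ge K$, we get
\begin{equation}\label{portals}
\sum_{\text{portals }p}R(p)=O(|Y|).
\end{equation}

Next scan $Y$, and make $y$ a \emph{center} unless there already is a center within $R(y)/10$ of it. Distinct centers satisfy $\delta(s,s')>\min\{R(s),R(s')\}/10$. Assign each portal $p$ to a center within $R(p)/10$ of it. Call two centers \emph{adjacent} if $\delta(s,s')\le0.6\min\{R(s),R(s')\}$. We need four facts.
\begin{enumerate}
\item[(a)] \emph{If $y,y'\in Y$ are adjacent in $\Gamma$, then the centers $s,s'$ of $\pi(y),\pi(y')$ are equal or adjacent.} Indeed, $\delta(y,s)\le0.21R(y)$, $\delta(y',s')\le0.21R(y')$ and $\delta(y,y')\le0.01R(y)$. So $\delta(s,s')\le0.44R(y)$, while $R(s),R(s')\ge0.78R(y)$.
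\item[(b)] \emph{A center $s$ is adjacent to at most $\lambda^6$ centers.} These lie in $B(s,0.6R(s))$, so their radii are at least $0.4R(s)$ and they are $0.04R(s)$-separated. Their number is at most $60^d$.
\item[(c)] \emph{A center $s$ has fewer than $K$ portals}, because they lie in $B(s,R(s)/9)$.
\item[(d)] \emph{Each point lies in at most $\lambda^{13}$ of the balls $B(s,R(s))$ around centers. Hence there are at most $|Y|/\lambda^7$ centers.} For each $j$, packing allows at most $80^d\le\lambda^7$ such centers with $2^j\le R(s)<2^{j+1}$. There are at most $1+\log(AK)=8+20d\le\lambda^6$ values of $j$.
\end{enumerate}

\emph{Step 4: hosts.} The \emph{demand} of a center is $\lambda^6$ plus its number of portals. By (c) it is at most $2K$. We first distribute the demands fractionally. A center $s$ sends one unit to each of its portals, and spreads $\lambda^6$ units evenly over $Y\cap B(s,R(s))$. By (d) every point receives at most $2$ units, so every cluster $C$ receives at most $2|C|$.

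View this as a flow in a bipartite graph between centers and clusters. Shift flow around cycles, preserving all totals, until its support is a forest. Root each tree of this forest at a cluster. The \emph{host} of a center is its parent if the center is a leaf, and any of its children otherwise. The leaf centers hosted by $C$ already sent it their entire demands, and $C$ hosts at most one other center. So $C$ hosts a total demand of at most $2|C|+2K\le4|C|$.

We can thus give each center as many \emph{ports} as it demands, where a port is a point of its host and each point is used at most four times. The host of $s$ meets $B(s,R(s))$, so all ports of $s$ are within $O(\tau)$ of $s$.

\emph{Step 5: edges.} For every two adjacent centers, join a port of one to a port of the other. For every center $s$, split its portals into groups of $\lceil\tau/R(s)\rceil$, the last group being possibly smaller. Connect each group by a path, which weighs at most $\tau$, and join one end of the path to a port of $s$. By (b) there are enough ports to use each only once. So this step adds $O(1)$ to the degree.

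A center $s$ with $m$ portals accounts for weight $O(mR(s)+\lambda^6\tau)$. Each of its portals $p$ has $R(s)\le1.1R(p)$. By (\ref{portals}), (d) and $\tau\le\lambda$, the total weight is $O(|Y|)$.

Finally, let $y,y',s,s'$ be as in (a). Travel from $y$ to $\pi(y)$ inside their cluster, and then along a group path to a port of $s$. If $s\ne s'$, move inside the host of $s$ to the edge added for $s,s'$, and cross it. We are now in the host of $s'$, from which $y'$ is reached symmetrically. Each of these $O(1)$ segments weighs $O(\tau)$.
\end{proof}

When $\sigma$ is much larger than $\Delta$, a path of $O(\tau)$ edges may have too many hops. The next lemma repairs this.

\begin{lemma}\label{hops}
There is a graph on $X$ with $O(\Delta^2|X|)$ edges, degree $O(\Delta^2+\sigma^3)$ and weight $O((\Delta^2+\sigma^3\log n)|X|)$ in which the endpoints of each edge of $\Gamma$ are joined by a path of weight $O(\tau)$ with $O(h)$ edges. If $\sigma=2$, the weight is $O(\Delta^2|X|)$.
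\end{lemma}
\begin{proof}
Put $b=\min\{\sigma,\lambda\}$ and $\tau'=\lceil\log_b\lambda\rceil\le h$. If $b\le\Delta$, which includes the case $\sigma=2$, then $\tau\le\tau'$ and Lemma~\ref{thin} suffices. Otherwise put $g=\lceil\log_\Delta b\rceil$, so that $g\tau'=O(\tau)$.

We begin with ball growing \cite{Awe}. Suppose that some vertex $v$ has fewer than $b$ vertices within $g$ hops in what remains of $\Gamma$. Then its hop-balls satisfy $|B_{j+1}|\le\Delta|B_j|$ for some $j<g$. Append $v$ to the \emph{list} of every vertex of $B_{j+1}$, delete $B_j$, and repeat. The lists have at most $\Delta|X|$ entries in total, and each vertex is on fewer than $b$ lists. The list of $u$ grows only when $u$ or a neighbor of $u$ is deleted, so it has at most $\lambda^9+1$ entries.

For each $u$, add the $b$-heap on $u$ followed by its list. These heaps have depth $O(\tau')$ and edges of weight $O(g)$, and together they have degree $O(b^2)$. The endpoints of any deleted edge of $\Gamma$ share a list entry, so all deleted edges are served.

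Let $Y_0$ be the set of surviving vertices. Choose $j$ with $2Ag<2^j\le4Ag$, and for $1\le i\le j$ let $Y_i$ be a maximal $2^i$-separated subset of $Y_{i-1}$. The balls of radius $Ag$ around $Y_j$ are disjoint, and each holds at least $b$ points. Hence $|Y_j|\le|X|/b$.

Assign each point of $Y_{i-1}\setminus Y_i$ to a point of $Y_i$ within distance $2^i$. For each $i\ge1$ and $y\in Y_i$, form the $b$-heap on $y$ followed by the at most $\lambda^3$ points of $Y_{i-1}\setminus Y_i$ assigned to it. The union of these heaps is a forest on $Y_0$ rooted at $Y_j$. Each vertex has at most $bj=O(b^2)$ children, and each path to a root weighs $O(\tau'2^j)=O(\tau)$. Add the edges of Corollary~\ref{short} for this forest. There are $O(|X|)$ of them, each weighs $O(g)$, and their degree is $O(\sigma^3)$. Now every survivor reaches its root with weight $O(\tau)$ and $O(h)$ edges.

The roots of two survivors adjacent in $\Gamma$ are within $4\cdot2^j+A\le A2^j$ of each other. Apply Lemma~\ref{thin} to $Y_j$, scaled by $2^{-j}$, with fan-out $\lceil\sqrt b\,\rceil$. This adds $O(b|Y_j|)=O(|X|)$ edges, with degree $O(b)$ and total weight $O(g|X|)$. It joins the two roots with $O(\tau')$ edges and weight $O(g\tau')$. The weight of the whole graph is $O(\sigma^3g|X|)$, and $g=O(\log n)$.
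\end{proof}

\subsection{Assembling the Spanner}\label{assemble}

The algorithm has one variant for each part of Theorem~\ref{main}. Put $i_0=\lfloor\log(W/n)\rfloor\ge0$.

\medskip\noindent{\bf Used nodes.}
In \emph{Variant I} we set $\sigma=\lceil\rho^{1/6}\rceil$, and the set $U$ of \emph{used} nodes consists of all nodes.

In \emph{Variant II} we set $\sigma=2$ and $\beta=\max\{1,\lfloor\frac12\log\rho\rfloor\}$. The levels $i_0,i_0+\beta,i_0+2\beta,\ldots$ are the \emph{checkpoints}; there are $O(\log_\rho n)$ of them. For each checkpoint $J$, choose a maximal set of points that is $2^J$-separated in $\delta_\cL$, and call them the \emph{$J$-heads}. The set $U$ contains
\begin{itemize}
\item all nodes of level at most $i_0$;
\item for each checkpoint $J$, the nodes of the links of $S_J$;
\item for each checkpoint $J$ and each $J$-head $p$, the nodes $(p_i,i)$ with $i\le J$;
\item with each node $(x,i)$ listed above, all nodes $(x,j)$ with $j<i$.
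\end{itemize}
In both variants, $V$ consists of the active nodes of $U$ and the nodes of level $0$. We now define edges on $V$.

\medskip\noindent{\bf Vertical edges.}
For each $v\in U$ that has children in $U$, list these children as $z_0,\ldots,z_m$, arrange them in a $\Delta$-heap, and hang $z_0$ from $v$. This gives a forest on $U$. An inactive node has no siblings, so it has at most one child in this forest, and the nodes of level $0$ are leaves. Splice out the nodes of $U\setminus V$, and call the resulting forest $\cF$. It has three properties.
\begin{enumerate}
\item[(F1)] A node has at most $\Delta$ children on its own level and at most one other child, which lies on a lower level.
\item[(F2)] An ascending path has $O(\tau)$ nodes on each level.
\item[(F3)] The points of all descendants of $(x,i)$ lie in $B(x,6\cdot2^i)$.
\end{enumerate}
Property (F2) holds because each heap has at most $\lambda^3$ entries. Property (F3) holds because, in the net hierarchy, these nodes descend from $(x,i)$ or from one of its siblings. The \emph{vertical edges} are those given by Corollary~\ref{short} for $\cF$.

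\medskip\noindent{\bf Horizontal edges.}
Apply Lemma~\ref{flat} with $Q=P$ and $X_i=N_i$ to classify all nodes as regular or irregular. Join every two neighbors in $V$ of which at least one is regular. In the fine mode, also join every two irregular neighbors in $V$. In the coarse mode, instead apply Lemma~\ref{hops} to the irregular nodes of $V$ on each level $i\ge1$, with distances scaled by $2^{-i}$.

\medskip\noindent{\bf The output.}
The spanner $H$ contains the edge between $\sur(u)$ and $\sur(v)$ for every vertical or horizontal edge $uv$. In Variant II it also contains the \emph{path-spanner}, that is, the graph of Theorem~\ref{se}(b) for $\cL$ with its edges reweighted by $\delta$.

\section{Analysis}\label{ana}

Put $\Phi=\Delta^2$ in the coarse mode and $\Phi=(4A)^d$ in the fine mode. In both modes $\Delta^2\le\Phi$ and $A=O(\Phi)$. Two observations will be used repeatedly. In the fine mode, every node has at most $\Phi$ neighbors, by packing. In either mode, a node that is regular or has a regular neighbor has only $O(A)$ neighbors, by Lemma~\ref{flat}(1).

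\subsection{Number of Edges and Weight}

\begin{lemma}\label{weight}
The graph $H$ has $O(\Phi^2n)$ edges. Its lightness is $O(\Phi^4+A^2\rho\log_\rho n)$ in Variant I, and $O(\Phi^4+A^4\log_\rho n)$ in Variant II.
\end{lemma}
\begin{proof}
By Lemma~\ref{surr}, $|V|=O(n\log A)$. There are $O(|V|)$ vertical edges, $O(\Phi|V|)$ horizontal edges and $O(n)$ edges in the path-spanner. This gives the first claim.

The nodes of $V$ of level at most $i_0$ have mass at most $|V|\cdot W/n=O(\log A)\cdot W$. Each of the $O(\log n)$ higher levels has mass at most $3W$. So $\mu(V)=O(\log n)\cdot W$ in Variant I.

In Variant II there are at most $3W/2^J$ $J$-heads, and the ancestors used for each have mass less than $2\cdot2^J$. With Lemma~\ref{skel}, each checkpoint contributes mass $O(A\log A)\cdot W$. The last rule in the definition of $U$ at most doubles this. So $\mu(V)=O(A^2\log_\rho n)\cdot W$ in Variant II.

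By (F3), a vertical edge whose upper end has level $i$ weighs at most $8\cdot2^i$ in $H$. A node $v$ with $k_v$ children in $\cF$ is the upper end of $O(\sigma(k_v+1))$ edges. By (F1), all but one of these children are on the level of $v$. Hence the vertical edges weigh
\[
O(\sigma)\sum_{v=(x,i)\in V}(k_v+1)2^i=O(\sigma)\cdot\mu(V).
\]

A horizontal edge of level $i$ joins points at distance at least $2^i$, so passing to surrogates at most triples its weight. The horizontal edges with a regular end therefore weigh $O(A^2)\cdot\mu(V)$. The irregular nodes have mass $O(A\log A)\cdot W$. In the fine mode the edges among them thus weigh $O(\Phi A\cdot A\log A)\cdot W=O(\Phi^4)\cdot W$. In the coarse mode they weigh $O(\Phi+\sigma^3\log n)\cdot W$ in Variant I and $O(\Phi)\cdot W$ in Variant II, by Lemma~\ref{hops}.

The path-spanner weighs $O(\log_\rho n)\cdot W$. To finish, note that $\sigma^3\log n=O(\sqrt\rho\log n)=O(\rho\log_\rho n)$ in Variant I.
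\end{proof}

\subsection{Stretch and Diameter}

We say that a point $p$ \emph{climbs to level $i$} if $(p_j,j)\in U$ for all $j\le i$.

\begin{lemma}\label{climb}
The graph $H$ contains the following paths, each with $O(h)$ edges.
\begin{enumerate}
\item[\rm(1)] If $p$ climbs to level $i$ and $(p_i,i)\in V$, a path of weight $O(\tau2^i)$ from $p$ to $\sur(p_i,i)$.
\item[\rm(2)] If $p$ and $q$ climb to level $i$ and $p_i=q_i$, a path of weight $O(\tau2^i)$ from $p$ to $q$.
\item[\rm(3)] If $(x,i),(y,i)\in V$ are neighbors, a path of weight at most $\delta(x,y)+O(\tau2^i)$ between their surrogates.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be an ancestor of $(p,0)$ in $\cF$, of level at most $i$. Since $|V|\le n^{O(1)}$, an ascending path of $O(h)$ vertical edges leads from $(p,0)$ to $v$. By (F2) and (F3), its weight in $H$ is $\sum_{j\le i}O(\tau2^j)=O(\tau2^i)$. This proves (1).

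For (2), let $p\ne q$. Before splicing, the leaves $(p,0)$ and $(q,0)$ have a lowest common ancestor of level at most $i$. It has at least two children, so it belongs to $V$. Apply the first paragraph twice.

In (3) the two nodes are either joined directly or served by Lemma~\ref{hops}. In the latter case the surrogates at most triple the weight of the path.
\end{proof}

\begin{lemma}\label{stretch}
For an absolute constant $c_0\ge128$, the graph $H$ is a $(1+c_0\tau/A)$-spanner. Its diameter is $O(\log_\rho n+\alpha(\rho))$ in Variant I, and $O(A\rho\log_\rho n)$ in Variant II.
\end{lemma}
\begin{proof}
Let $p\ne q$ and $i=i(p,q)$, so that $2^i<4\delta(p,q)/A$. In Variant I, and also when $i\le i_0$, both points climb to level $i$, and their link lies in $V$. By (\ref{link}) and Lemma~\ref{climb}(1),(3), they are joined by a path of $O(h)$ edges and weight at most $\delta(p,q)+O(\tau2^i)$. In Variant I we have $h=O(\log_\rho n+\alpha(\rho))$, and in Variant II we have $h=O(\log n)$.

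It remains to treat Variant II with $i>i_0$. Let $J$ be the largest checkpoint with $J\le i$. The path-spanner takes $p$ to a $J$-head $p^*$ with weight at most $2^J$ and $O(\rho\log_\rho n)$ edges. Let $x=(p^*)_J$. Both $p^*$ and $x$ climb to level $J$, so Lemma~\ref{climb}(2) joins them with weight $O(\tau2^J)$. In the same way $q$ reaches a point $y\in N_J$, and
\[
\delta(x,y)\le\delta(p,q)+6\cdot2^J\le A2^i.
\]

By Lemma~\ref{skel}, $S_J$ contains a path from $x$ to $y$ of weight at most $(1+128/A)\delta(x,y)\le2A2^i$. Since $N_J$ is $2^J$-separated, this path has at most $2A2^\beta=O(A\sqrt\rho)$ links.

Let $(u,j),(v,j)$ be one of these links. Both $u$ and $v$ climb to level $j$, by the last rule in the definition of $U$. Lemma~\ref{climb}(1),(3) joins $u$ to $v$ in $H$ with $O(\log n)$ edges and weight at most $\delta(u,v)+O(\tau2^j)$. By (\ref{link}) this is $(1+O(\tau/A))\,\delta(u,v)$.

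The concatenation of all these paths has weight $(1+O(\tau/A))\,\delta(p,q)$. Its number of edges is $O(\rho\log_\rho n+A\sqrt\rho\log n)=O(A\rho\log_\rho n)$.
\end{proof}

\subsection{Degree}

\begin{lemma}\label{degree}
The degree of $H$ is $O(\Phi^2+\rho)$ in Variant I, and $O(\Phi^2)$ in Variant II.
\end{lemma}
\begin{proof}
A node meets $O(\sigma\Delta)=O(\Phi+\sigma^2)$ vertical edges and $O(\Phi+\sigma^3)$ horizontal edges. A point is the surrogate of $O(\log A)=O(\Phi)$ nodes, and the path-spanner has constant degree. So the degree is $O(\Phi^2+\Phi\sigma^3)=O(\Phi^2+\sigma^6)$.
\end{proof}

\noindent{\bf Deriving Theorem~\ref{main}.}
Let $c$ be sufficiently large in terms of $c_0$. If $1/\eps>n$ then $D\ge n^2$, and the complete graph satisfies all the bounds. So assume that $1/\eps\le n$.

If $t\ge2c_0$, use the coarse mode with $\Delta=\lceil\lambda^{1/\lfloor t/c_0\rfloor}\rceil$. Then $\tau\le t/c_0$, the stretch is at most $1+t/128\le t$, and $\Phi\le4\lambda^{4c_0/t}$.

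If $t<2c_0$, use the fine mode, and let $A$ be the least power of two that is at least $c_0/\eps$. The stretch is at most $1+\eps\le t$, and $\Phi\le(8c_0/\eps)^d$.

In both cases $\Phi^4=O(D)$ and $A=O(1/\eps)$. Lemmas~\ref{weight}, \ref{stretch} and~\ref{degree} now give the stated bounds.

All steps take time polynomial in the input size. In particular, every straightening operation marks a new vertex, and the weights in Lemma~\ref{split} are the solution of a linear system.\qed

\medskip\noindent{\bf Remark.}
Our bounds on the weight of the edges from Corollary~\ref{short} use only their degrees. So the last assertion of Theorem~\ref{se} removes $\alpha(\rho)$ from part (I), at the sole cost of a factor $O(\log^*n)$ in the number of edges.

\appendix
\section{Proof of Theorem~\ref{three}}\label{deg3}

A subset of $M$ has doubling dimension at most $2d$. By Theorem~\ref{main}(II) with $t=2d$, every subset has a $2d$-spanner of diameter $O(\rho\log_\rho n)$, weight $O(\log_\rho n)\cdot W$, and degree less than an absolute integer constant $K\ge2$. (For a subset of size smaller than $\rho$, use its size in place of $\rho$.) We apply this to a subset in which each point has $K$ private points nearby.

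Any set of $m$ points has a Hamiltonian path of stretch at most $m^2$. To see this, delete a heaviest edge of its MST, of weight $w$ say, and concatenate paths built recursively for the two sides. The result weighs at most $m^2w$, and points on different sides are at least $w$ apart. So we may assume that $n\ge K$.

\medskip\noindent{\bf Atoms.}
Let $R(x)$ be the least radius with $|B(x,R(x))|\ge K$; this function is $1$-Lipschitz. Consider the graph joining $x$ and $y$ whenever $\delta(x,y)\le\max\{R(x),R(y)\}/(4K)$. Its components are the \emph{atoms}. Thus
\begin{equation}\label{atoms}
R(x)<4K\,\delta(x,y)\quad\text{whenever $x$ and $y$ lie in different atoms.}
\end{equation}
A connected set of at most $K$ points has diameter less than a quarter of its largest radius $R$. Hence an atom has fewer than $K$ points, and its diameter is at most $R(x)/3$ for each of its points $x$. Connect each atom by a Hamiltonian path of stretch $O(1)$.

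There are at least two atoms. Choose one point from each, and apply (\ref{atoms}) to consecutive chosen points along $\cL$. This shows that their radii sum to $O(W)$.

\medskip\noindent{\bf Cores.}
In the manner of \cite{MP}, scan the points by non-decreasing $R$, and add $x$ to a set $S$ unless $S$ already meets $B(x,4R(x))$. Distinct $s,s'\in S$ satisfy $\delta(s,s')>4\max\{R(s),R(s')\}$. Every point $x$ has a \emph{center} $s\in S$ with $\delta(x,s)\le4R(x)$ and $R(s)\le R(x)$.

For $s\in S$, choose $K$ points of $B(s,R(s))$, including $s$. The union of their atoms is the \emph{core} of $s$. It lies in $B(s,5R(s)/3)$, so the cores are disjoint. Every $p$ in the core of $s$ has $R(s)\le2R(p)$. This is clear if $s$ is the center of $p$; otherwise it follows from $4R(s)<5R(s)/3+4R(p)$.

Concatenate the atom paths of each core into one path, which has between $K$ and $K^2$ points. Build the spanner described at the start on $S$, and move each edge $ss'$ to points of the cores of $s$ and $s'$, using no point twice. At least one point of each core stays unused. Since $R(s),R(s')\le\delta(s,s')$, moving the edges and traversing the cores changes weights and hop counts by constant factors only.

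\medskip\noindent{\bf The other atoms.}
Choose a \emph{leader} in each atom outside the cores. For $s\in S$, list the leaders with center $s$ as $x_1,x_2,\ldots$ by non-decreasing distance from $s$, and form the $2$-heap on $s,x_1,x_2,\ldots$. In this heap $s$ meets at most one edge, which we attach to an unused point of its core. Each leader meets at most three edges. A path on $m$ points has room for $m+2\ge3$ more edges under the degree bound $3$, so we can spread these edges over the atom of the leader. The whole graph now has degree at most $3$.

By (\ref{atoms}), the step from a leader $x$ to its heap parent has $O(1)$ edges and weight $O(\delta(x,s))=O(R(x))$. This includes the travel inside the atoms or the core. So the atom paths, core paths and heaps weigh $O(W)$ in total.

The leaders in the heap of $s$ with $r\le\delta(x,s)<2r$ occupy consecutive positions. By (\ref{atoms}) they are $r/(16K)$-separated, so there are at most $m_0=(128K)^d$ of them. If positions $j$ and $\lfloor j/2\rfloor$ are both among them, then $j\le2m_0$, and only $O(d)$ steps remain to the root. Hence a path to the root meets $O(d)$ leaders in each such range. Summing over dyadic $r$, a leader $x$ reaches $s$ with weight $O(d)\cdot\delta(x,s)$ and $O(\log n)$ edges.

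Consequently every point $p$ reaches a point of $S$ at distance $O(R(p))$ from it, by a path of weight $O(d)\cdot R(p)$ with $O(\log n)$ edges. Points of the same atom are served by its path. For $p,q$ in different atoms, (\ref{atoms}) gives $R(p),R(q)=O(\delta(p,q))$. Routing through the spanner of $S$ then takes weight $O(d)\cdot\delta(p,q)$ and $O(\rho\log_\rho n)$ edges.\qed

\section{Tightness}\label{lower}

The lower bounds below are standard or known. We collect them to show that each term of Theorem~\ref{main} is needed when $t\ge2$.

\medskip\noindent{\bf Degree.}
\emph{Every} metric of doubling dimension $d$ has a subset that forces degree $2^{\Omega(d/t)}$. Indeed, some ball $B(x,r)$ cannot be covered by fewer than $\lambda$ balls of radius $r/2$. It therefore contains $\lambda$ points with pairwise distances in $[r/2,2r]$. In a $t$-spanner of these points, of degree $\Delta$ say, all pairs are within $4t$ hops. Hence
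\[
2^d\le(\Delta+1)^{4t}.
\]
To get an $n$-point instance of dimension $O(d)$, place the remaining points on a distant line.

This inequality also proves Corollary~\ref{transf}. Its hypothesis gives $d\le4t\log(\Delta+1)$, so $D\le\Delta+1$ at stretch $4ct$, and Theorem~\ref{main}(I) applies.

\medskip\noindent{\bf Lightness.}
There are connected unweighted graphs on $\lambda$ vertices with girth greater than $t+1$ and $\Omega(\lambda^{1+\Omega(1/t)})$ edges; see \cite{ADDJS}. The metric of such a graph has doubling dimension at most $d$. Take a $t$-spanner of this metric, and replace each of its edges by a shortest path of the graph. By the girth condition these paths use every edge of the graph. So the lightness is $\Omega(2^{\Omega(d/t)})$. Attaching a path of negligible weight pads the instance to $n$ points. These instances are not claimed to be Euclidean.

\medskip\noindent{\bf Diameter.}
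By counting, degree $O(\rho)$ forces diameter $\Omega(\log_\rho n)$. Dinitz, Elkin and Solomon \cite{DES} showed that the two tradeoffs between diameter and lightness, namely $\log_\rho n$ against $\rho\log_\rho n$ and the reverse, are optimal up to constant factors in the two parameters. This holds already for $n$ evenly spaced points on a line, and for any stretch.

\end{document}
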